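# A short proof of the logarithmic slow-down for 1D quadratic Klein–Gordon equations with non-generic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lindblad, Lührmann, Schlag and Soffer on small solutions of $(\partial_t^2-\partial_x^2+1+V)u=P_c(\alpha u^2)$ when $-\partial_x^2+V$ has a zero energy resonance. One contraction produces the solution together with its local asymptotics. The logarithmic slow-down is then read off from one scalar multiplier. The hypotheses are weaker than the original ones, and we also show that the full solution scatters in $H^2$ in the resonant case.

## 1. The theorem

Let $V$ be real, $H=-\partial_x^2+V$, and $\langle x\rangle=(1+x^2)^{1/2}$. Let $P_c$ be the projection onto the continuous subspace of $H$, and let $B=\sqrt{1+H}$ on $P_cL^2$. We study the first-order form of the equation:
$$(\partial_t-iB)v=\frac1{2i}B^{-1}P_c(\alpha u^2),\qquad u=v+\bar v,\qquad v(0)=P_cv_0. \tag{1}$$

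We use the following classical facts, valid when $\langle x\rangle V\in L^1$ (see [9], or [4, §§2–3]).

* For $k\in\mathbb R$ there are Jost solutions $f_\pm(x,k)=e^{\pm ikx}m_\pm(x,k)$ of $Hf=k^2f$. Here
$$m_+(x,k)=1+\int_x^\infty \Gamma(y-x,k)V(y)m_+(y,k)\,dy,\qquad \Gamma(z,k)=\int_0^ze^{2ikq}\,dq, \tag{2}$$
and $m_-$ is defined symmetrically.
* For $k\ne0$ the transmission and reflection coefficients satisfy
$$\psi_\pm:=Tf_\pm=\overline{f_\mp}+R_\mp f_\mp,\qquad |T|^2+|R_\pm|^2=1. \tag{3}$$
Replacing $k$ by $-k$ conjugates $f_\pm$, $T$ and $R_\pm$.
* On $P_cL^2$ the spectrum of $H$ is $[0,\infty)$ and is absolutely continuous. For $k>0$, the Green function at $k^2+i0$ is symmetric and equals $\frac{i}{2k}f_+(x,k)\psi_-(y,k)$ for $x\ge y$.

As in [1], the distorted Fourier transform is
$$\tilde f(\pm k)=(2\pi)^{-1/2}\int\overline{\psi_\pm(y,k)}f(y)\,dy,\qquad k>0.$$
We say that $H$ has a *zero energy resonance* if $f_+(\cdot,0)$ and $f_-(\cdot,0)$ are proportional. In that case put
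$$\varphi=f_+(\cdot,0),\qquad Y=\alpha\varphi^2,\qquad (\varphi,f)=\int\varphi f\,dx,\qquad c_0=\frac1{(2\pi)^{3/2}}\frac{T(0)^2}{1+R_-(0)}.$$
All constants may depend on $V$ and $\alpha$.

**Theorem.** *Suppose that $V\in L^\infty$, $\langle x\rangle^5V\in L^1$, $\langle x\rangle^{10}\alpha\in H^1$, and that $H$ has a zero energy resonance. Then $T(0)\neq0$, and there is $\varepsilon_0>0$ with the following property. If $\varepsilon=\|\langle x\rangle^4v_0\|_{H^2}\le\varepsilon_0$, then (1) has a solution $v\in C(\mathbb R;H^2)$, and*

**(a)** $\|v(t)\|_{L^\infty}\lesssim\varepsilon\langle t\rangle^{-1/2}\log(1+\langle t\rangle)$ *for $t\ge0$.*

*Moreover, there is $a_0\in\mathbb C$ with $|a_0|\lesssim\varepsilon$ such that, with*
$$v_{\rm mod}(t)=\frac{c_0^2a_0^2}{2}\int_1^te^{i(t-s)B}B^{-1}P_cY\,\frac{e^{2is}}s\,ds,\qquad v_{\rm free}=v-v_{\rm mod},$$
*the following hold for $t\ge1$.*

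**(b)** $\|v_{\rm free}(t)\|_{L^\infty}\lesssim\varepsilon t^{-1/2}$.

**(c)** *There are $v_\infty,v_\infty^*\in H^2$ with*
$$\|v_{\rm free}(t)-e^{itB}v_\infty\|_{H^2}+\|v(t)-e^{itB}v_\infty^*\|_{H^2}\lesssim\varepsilon^2t^{-1/2}.$$

**(d)** *If $\big||x|/t-\frac{\sqrt3}2\big|\ge\delta>0$, then $|v_{\rm mod}(t,x)|\le C_\delta\,\varepsilon^2t^{-1/2}$.*

**(e)** *On the two exceptional rays,*
$$v_{\rm mod}\Big(t,\pm\frac{\sqrt3}2t\Big)=\frac{c_0^2a_0^2}{\sqrt8}e^{i\pi/4}e^{it/2}\,\tilde Y(\mp\sqrt3)\,\frac{\log t}{\sqrt t}+O(\varepsilon^2t^{-1/2}).$$
*In particular, (a) is sharp if $a_0\ne0$ and one of $\tilde Y(\pm\sqrt3)$ is nonzero (the resonant case).*

**(f)** *If $\tilde Y(\sqrt3)=\tilde Y(-\sqrt3)=0$ (the non-resonant case), then $\|v(t)\|_{L^\infty}\lesssim\varepsilon\langle t\rangle^{-1/2}$ for all $t\geq 0$.*

### Previous results

Lindblad, Lührmann and Soffer [2] discovered the slow-down for $V=0$. Lindblad, Lührmann, Schlag and Soffer [1, Theorem 1.1] proved it for general non-generic potentials. They assume
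$$V\in L^\infty\cap C^3,\quad \langle x\rangle^9V^{(j)}\in L^1\ (j\le3),\quad \langle x\rangle^{15}\alpha\in H^3,\quad \|\langle x\rangle^5v_0\|_{H^2}\ll1 .$$
Their conclusions are (a)–(f), except that scattering of $v$ itself is stated only in the non-resonant case. The theorem above therefore contains theirs. I know of no other proof of their result.

Germain and Pusateri [3] allow non-localized coefficients, but require the distorted Fourier transform of the solution to vanish at frequency zero. Linear decay estimates under weak assumptions on $V$ are in [4, 6]. For the Schrödinger flow, $t^{-3/2}$ decay after subtracting the resonance is proved in [5]. Modified distorted Fourier transforms that are continuous at zero were introduced for cubic NLS in [7, 8].

### What is new

The idea of reducing to sources $e^{i\omega s}Y/s$ with $\omega\in\{0,\pm2\}$ is due to [1, 2]. We simplify each stage of its implementation.

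1. **Linear theory.** We write the flow on each half-line as a single Fourier integral whose amplitude is regular through $k=0$. Two scalar estimates then suffice. This replaces the Littlewood–Paley kernel bounds, complex interpolation, weighted calculus for $\sqrt H$ and Calderón–Vaillancourt arguments of [1], and uses no derivative of $V$.
2. **Nonlinear theory.** We build the local asymptotics into the solution space. One bilinear estimate replaces the five-norm bootstrap of [1], its normal form, and the subsequent extraction of asymptotics.
3. **Global asymptotics.** We use only elementary bounds on the multiplier $\int_1^te^{is\lambda}\,ds/s$, which appears in the last remark of [1]. The resonant and non-resonant cases come from one formula. Scattering of $v$ in both cases follows because a logarithmic singularity is square integrable.

Beyond the classical facts above, we use only textbook tools such as Stone's formula and van der Corput's lemma. The latter states that $|\int_Ie^{i\Phi}|\lesssim\lambda^{-1/2}$ if $\Phi$ is real and $|\Phi''|\ge\lambda$ on the interval $I$ [10, Ch. VIII]. No result of [1] is used.

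## 2. The linear flow

Write
$$\|f\|_{\Sigma^n}=\|\langle x\rangle^4f\|_{H^n},\qquad \|w\|_Z=\|\langle x\rangle^{-3}w\|_{W^{1,\infty}} .$$
Let $C_b^j$ be the Banach algebra of functions of $k$ with bounded continuous derivatives up to order $j$. A hat denotes the unitary Fourier transform.

**Lemma 1.** *The functions $T,R_\pm$ extend to $C^3$ functions on $\mathbb R$, and $T(0)\ne0$. With $r_\pm=\psi_\pm-e^{\pm ikx}$,*
$$\langle k\rangle|\partial_k^j(m_\pm-1)|+|\partial_k^j\partial_xm_\pm|\lesssim\langle x\rangle^{j-4}\qquad(\pm x\ge0,\ 0\le j\le4), \tag{4}$$
$$\langle k\rangle|\partial_k^jr_\pm|+|\partial_k^j\partial_xr_\pm|\lesssim\langle x\rangle^3\qquad(x\in\mathbb R,\ 0\le j\le3). \tag{5}$$

*Proof.* By symmetry it suffices to treat $m_+$, $T$, $R_-$ and $r_+$. We have $|\partial_k^j\Gamma(z,k)|\lesssim\langle z\rangle^{j+1}/\langle k\rangle$, using one integration by parts when $|k|\ge1$. So for $x\ge0$, the $n$th term of the Neumann series for (2) has $C_b^4$ norm at most $(C\|\langle y\rangle^5V\|_{L^1})^n/n!$. Hence $m_+(x,\cdot)$ is bounded in $C_b^4$. Inserting this bound into (2) and into
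$$\partial_xm_+=-\int_x^\infty e^{2ik(y-x)}V(y)m_+(y,k)\,dy$$
gives (4).

Take Wronskians of $Tf_+=\overline{f_-}+R_-f_-$ with $f_-$ and with $\overline{f_-}$. Evaluating at $x=0$, with $'=\partial_x$, we get
$$2ik(T^{-1}-1)=2ik(m_+m_--1)+m_+'m_--m_+m_-',$$
$$-2ikR_-/T=m_+'\overline{m_-}-m_+\overline{m_-'}.$$
Both right sides lie in $C_b^4$ by (4), and both vanish at $k=0$ because of the resonance. Dividing by $k$, we see that $T^{-1}-1$ and $R_-/T$ are $C^3$, with derivatives of order $0,\dots,3$ bounded by $C/\langle k\rangle$. Since $|T|\le1$, the same holds for $T-1$ and $R_-$. Also $T(0)\neq0$, since $T^{-1}$ is bounded. Now (5) follows from (4) and
$$r_+=e^{ikx}(Tm_+-1)\quad(x\ge0),\qquad r_+=e^{ikx}(\overline{m_-}-1)+e^{-ikx}R_-m_-\quad(x\le0).\qquad\square$$

At $k=0$, (3) reads $T(0)\varphi=(1+R_-(0))f_-(\cdot,0)$. Thus $c_0$ is a well-defined nonzero real number, $\varphi\in W^{1,\infty}$ is real, and
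$$f_\pm(x,0)\psi_\mp(y,0)=(2\pi)^{3/2}c_0\,\varphi(x)\varphi(y). \tag{6}$$

The transform $\tilde f$ may jump at zero. We avoid the jump by continuing each of its halves to the whole line:
$$\mathcal F_\pm f(k)=(2\pi)^{-1/2}\int\psi_\mp(y,k)f(y)\,dy\quad(k\in\mathbb R).$$
Then $\mathcal F_\pm f(-k)=\tilde f(\mp k)$ for $k>0$.

**Lemma 2.** *For $n=0,1,2$,*
$$\|\langle k\rangle^n\mathcal F_\pm f\|_{H^3}\lesssim\|f\|_{\Sigma^n}. \tag{7}$$
*If $\mu$ is bounded and continuous and $f\in\Sigma^1$, then $\|\mu(B)P_cf\|_{L^2}=\|\mu(\langle k\rangle)\tilde f\|_{L^2}$, and*
$$\mu(B)P_cf(x)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\mu(\langle k\rangle)\,e^{ik|x|}m_\pm(x,k)\,\mathcal F_\pm f(k)\,dk\qquad(\pm x\ge0). \tag{8}$$

*Proof.* Write $\psi_\mp=e^{\mp iky}+r_\mp$. For $n=0$, the first term is handled by Plancherel. By (5), the second contributes a function whose derivatives of order at most 3 are bounded by
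$$C\langle k\rangle^{-1}\|\langle y\rangle^3f\|_{L^1}\lesssim\langle k\rangle^{-1}\|f\|_{\Sigma^0},$$
which is square integrable. The same argument applies with $\langle k\rangle^{-1}\partial_y\psi_\mp$ in place of $\psi_\mp$. The cases $n=2$ and $n=1$ then follow, respectively, from
$$\langle k\rangle^2\!\int\psi_\mp f=\int\psi_\mp(1+H)f,\qquad \langle k\rangle\!\int\psi_\mp f=\langle k\rangle^{-1}\!\int\big(\psi_\mp'f'+(1+V)\psi_\mp f\big).$$

By Stone's formula, the spectral measure of $H$ at energy $k^2$, $k>0$, has a symmetric kernel equal to $\frac1\pi\operatorname{Re}[f_+(x)\psi_-(y)]\,dk$ for $x\ge y$. Substituting $\psi_\pm=Tf_\pm$ and $\psi_\mp=\overline{f_\pm}+R_\pm f_\pm$, and using $|T|^2+|R_\pm|^2=1$, gives
$$2\operatorname{Re}[f_\pm(x)\psi_\mp(y)]=\psi_+(x)\overline{\psi_+(y)}+\psi_-(x)\overline{\psi_-(y)}$$
for all $x,y$. This kernel is real and Hermitian, hence symmetric, so the restriction $x\ge y$ can be dropped. The right side gives the $L^2$ identity. The left side gives (8), since conjugation amounts to $k\mapsto-k$. The integral in (8) converges absolutely by (4) and (7). $\square$

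**Lemma 3.** (i) *For $t\ge0$ and $z\in\mathbb R$,*
$$\Big|\int e^{i(t\langle k\rangle+zk)}g(k)\,dk\Big|\lesssim\langle t\rangle^{-1/2}\|\langle k\rangle^2g\|_{H^1}.$$
(ii) *Fix $\beta\in[0,1)$, and let $k_0$ be the critical point of $\theta(k)=\langle k\rangle+\beta k$. For $t\ge1$,*
$$\int e^{it\theta}g\,dk=\sqrt{\frac{2\pi}t}\,e^{i\pi/4}e^{it\theta(k_0)}\langle k_0\rangle^{3/2}g(k_0)+O\big(t^{-3/2}\|\langle k\rangle g\|_{H^3}\big).$$

*Proof.* (i) We follow the Wiener algebra argument of [4]. Since $\partial_k^2\langle k\rangle=\langle k\rangle^{-3}$, van der Corput's lemma gives
$$\Big|\int_0^ke^{i(t\langle q\rangle+zq)}dq\Big|\lesssim t^{-1/2}\langle k\rangle^{3/2}.$$
Hence $K(t,z)=\int e^{i(t\langle k\rangle+zk)}\langle k\rangle^{-2}dk$ is $O(t^{-1/2})$ uniformly in $z$, by integration by parts. Also $|K|\le\pi$. With $h=\langle k\rangle^2g$, the integral in (i) equals $(2\pi)^{-1/2}\int K(t,z+y)\hat h(y)\,dy$, and $\|\hat h\|_{L^1}\lesssim\|h\|_{H^1}$.

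(ii) Split $g$ by a fixed smooth cutoff around $k_0$. Away from $k_0$ we have $|\theta'|\gtrsim1$. Two integrations by parts bound that part by $Ct^{-2}\|g\|_{W^{2,1}}\lesssim t^{-2}\|\langle k\rangle g\|_{H^2}$.

Near $k_0$, substitute $\theta(k)=\theta(k_0)+\eta^2/2$. The new amplitude $G$ satisfies $G(0)=\langle k_0\rangle^{3/2}g(k_0)$ and $\|G\|_{H^3}\lesssim\|g\|_{H^3}$, and
$$\int e^{it\eta^2/2}G(\eta)\,d\eta=e^{i\pi/4}t^{-1/2}\int e^{-iy^2/2t}\hat G(y)\,dy.$$
Replacing $e^{-iy^2/2t}$ by $1$ gives the main term. The error is at most $t^{-3/2}\|y^2\hat G\|_{L^1}\lesssim t^{-3/2}\|G\|_{H^3}$. $\square$

Put
$$U_n(t)=e^{itB}B^{n-2}P_c,\qquad b(t)=\frac{e^{it}}{\sqrt{1+t}},\qquad c=2\pi e^{i\pi/4}c_0 .$$
We will apply $U_2$ to the datum and $U_1$ to the nonlinearity.

**Proposition 4.** *For $n=1,2$, $t\ge0$ and $\|f\|_{\Sigma^n}\le1$,*
$$\|U_n(t)f\|_{H^2}\lesssim1,\qquad\|U_n(t)f\|_{L^\infty}\lesssim\langle t\rangle^{-1/2}, \tag{9}$$
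$$\|U_n(t)f-c\,b(t)(\varphi,f)\varphi\|_Z\lesssim\langle t\rangle^{-3/2}. \tag{10}$$

*Proof.* Since $V$ is bounded, $\|w\|_{H^2}\simeq\|B^2w\|_{L^2}$ for $w=P_cw$. So $e^{itB}$ is a bounded, strongly continuous group on $P_cH^2$, and Lemma 2 gives the $H^2$ bound. The $L^\infty$ bound follows from (8) and Lemma 3(i) with $g=m_\pm\langle k\rangle^{n-2}\mathcal F_\pm f$, using (4) and (7).

For $t\le1$, (10) follows from $H^2\subset Z$. For $t\ge1$ and $\pm x\ge0$, apply Lemma 3(ii) with $\beta=0$ to (8) and to its $x$-derivative. The amplitudes are
$$g=\partial_x^jf_\pm(x,k)\,\langle k\rangle^{n-2}\mathcal F_\pm f(k),\qquad j=0,1.$$
They satisfy $\|\langle k\rangle g\|_{H^3}\lesssim\langle x\rangle^3$ by (4) and (7), and $g(0)=2\pi c_0(\varphi,f)\partial_x^j\varphi(x)$ by (6). Finally, replacing $t^{-1/2}$ by $(1+t)^{-1/2}$ costs $O(t^{-3/2})$. $\square$

## 3. One contraction

By (10), the local flow oscillates at frequency $1$. Squaring $u$ produces the frequencies $0$ and $\pm2$. The next lemma shows that this mismatch prevents a local logarithmic loss. We will use the elementary bound
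$$\int_0^t\langle t-s\rangle^{-3/2}\langle s\rangle^{-q}\,ds\lesssim\langle t\rangle^{-q}\qquad(q=\tfrac12,\,1). \tag{11}$$

**Lemma 5.** *Suppose that $|p(s)|\le(1+s)^{-3/2}$, or that $p(s)=e^{i\nu s}/(1+s)$ with $\nu$ real and $|\nu|\ge1$. Then $|\int_0^\infty p|\le2$, and*
$$\int_0^t\frac{p(s)\,ds}{\sqrt{1+t-s}}=\frac1{\sqrt{1+t}}\int_0^\infty p+O(\langle t\rangle^{-1}).$$

*Proof.* In the first case,
$$\Big|\int_s^tp\Big|\le\frac2{\sqrt{1+s}}-\frac2{\sqrt{1+t}}\le\frac{2(t-s)}{(1+t)\sqrt s}.$$
In the second, $|\int_s^tp|\le2/(1+s)$ by integration by parts. In both cases $|\int_t^\infty p|\le2(1+t)^{-1/2}$. Now
$$\int_0^t\frac{p(s)\,ds}{\sqrt{1+t-s}}=\frac1{\sqrt{1+t}}\int_0^tp+\frac12\int_0^t(1+t-s)^{-3/2}\Big(\int_s^tp\Big)ds.$$
The last term is $O(\langle t\rangle^{-1})$. This follows from $\int_0^t(s(t-s))^{-1/2}ds=\pi$ in the first case, and from (11) in the second. $\square$

Let $X$ be the Banach space of functions $v\in C([0,\infty);Z)$ of the form
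$$v(t)=A\,b(t)\varphi+w(t),\qquad\|v\|_X:=|A|+\sup_{t\ge0}\,\langle t\rangle\|w(t)\|_Z<\infty .$$
The number $A\in\mathbb C$ is determined by $v$. Duhamel's formula for (1) is $v=U_2(\cdot)v_0+Q(v,v)$, where $Q$ is the real-bilinear map
$$Q(v_1,v_2)(t)=\frac1{2i}\int_0^tU_1(t-s)\big(\alpha u_1(s)u_2(s)\big)\,ds,\qquad u_j=v_j+\bar v_j.$$

**Proposition 6.** $\|Q(v_1,v_2)\|_X\lesssim\|v_1\|_X\|v_2\|_X$, *and $Q(v_1,v_2)\in C([0,\infty);H^2)$.*

*Proof.* Let $\|v_j\|_X\le1$, with coefficients $A_j$. The product rule gives
$$\|\alpha w_1w_2\|_{\Sigma^1}\lesssim\|\langle x\rangle^{10}\alpha\|_{H^1}\|w_1\|_Z\|w_2\|_Z.$$
Thus $Y\in\Sigma^1$ and $\alpha u_1u_2\in C([0,\infty);\Sigma^1)$, so $Q(v_1,v_2)$ is continuous in $H^2\subset Z$. Expanding the product,
$$\alpha u_1u_2(s)=\sum_{\omega\in\{0,\pm2\}}\gamma_\omega\frac{e^{i\omega s}}{1+s}\,Y+O_{\Sigma^1}(\langle s\rangle^{-3/2}), \tag{12}$$
where $\gamma_2=\overline{\gamma_{-2}}=A_1A_2$ and $\gamma_0=2\operatorname{Re}(A_1\overline{A_2})$. In particular, $\|\alpha u_1u_2(s)\|_{\Sigma^1}\lesssim\langle s\rangle^{-1}$. By (10) and (11),
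$$Q(v_1,v_2)(t)=\frac{c\,e^{it}\varphi}{2i}\int_0^t\frac{p(s)\,ds}{\sqrt{1+t-s}}+O_Z(\langle t\rangle^{-1}),\qquad p(s)=e^{-is}(\varphi,\alpha u_1u_2(s)).$$
By (12), $p$ is a linear combination, with bounded coefficients, of four functions covered by Lemma 5. The frequencies are $\nu=\omega-1\in\{1,-1,-3\}$. That lemma completes the proof. $\square$

By (10), $\|U_2(\cdot)v_0\|_X\le C\varepsilon$. For small $\varepsilon$, the map $v\mapsto U_2(\cdot)v_0+Q(v,v)$ is therefore a contraction on the ball of radius $2C\varepsilon$ in $X$. Its fixed point lies in $C([0,\infty);H^2)$ and solves (1). Negative times are covered by the substitution $v(t)\mapsto\overline{v(-t)}$, which gives the same problem with $\bar\alpha$ and $\bar v_0$.

Since $\|\alpha u(s)^2\|_{\Sigma^1}\lesssim\varepsilon^2\langle s\rangle^{-1}$, the estimate (9) gives
$$\|v(t)\|_{L^\infty}\lesssim\varepsilon\langle t\rangle^{-1/2}+\varepsilon^2\int_0^t\langle t-s\rangle^{-1/2}\langle s\rangle^{-1}ds.$$
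This proves **(a)**.

Let $A$ be the coefficient of the fixed point, and set $a_0=e^{-i\pi/4}A/c_0$. Then $|a_0|\lesssim\varepsilon$. In (12) we may replace $1/(1+s)$ by $\mathbf 1_{s\ge1}/s$, since the difference is $O(\langle s\rangle^{-2})$. Hence, for $t\ge1$,
$$v(t)=U_2(t)v_0+\int_0^tU_1(t-s)F(s)\,ds+\frac1{2i}\big(A^2D_2+2|A|^2D_0+\bar A^2D_{-2}\big)(t), \tag{13}$$
where
$$\|F(s)\|_{\Sigma^1}\lesssim\varepsilon^2\langle s\rangle^{-3/2},\qquad D_\omega(t)=\int_1^tU_1(t-s)Y\,\frac{e^{i\omega s}}s\,ds.$$
The term $\frac{A^2}{2i}D_2=\frac{c_0^2a_0^2}2D_2$ is exactly $v_{\rm mod}$.

## 4. One multiplier

We have
$$D_\omega(t)=e^{itB}L_t(\omega-B)B^{-1}P_cY,\qquad L_t(\lambda)=\int_1^te^{is\lambda}\frac{ds}s .$$
Put $\Lambda(y)=\log(1+1/|y|)$, and note that $\Lambda\in L^2(\mathbb R)$.

**Lemma 7.** *For $\lambda\ne0$ and $1\le t\le t'$,*
$$|L_{t'}(\lambda)-L_t(\lambda)|\lesssim\Lambda(t\lambda), \tag{14}$$
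$$|L_t(\lambda)|\lesssim\Lambda(\lambda),\qquad|\partial_\lambda L_t(\lambda)|\le\min(t,2/|\lambda|), \tag{15}$$
$$\big|L_t(\lambda)-\tfrac12\log t\big|\lesssim1+\big|\log(\sqrt t\,|\lambda|)\big|. \tag{16}$$

*Proof.* For (14), take absolute values where $s|\lambda|\le1$ and integrate by parts where $s|\lambda|\ge1$. The first bound in (15) follows because $L_1=0$. The second follows from $\partial_\lambda L_t=i\int_1^te^{is\lambda}ds$.

If $|\lambda|=t^{-1/2}$, then $|L_{\sqrt t}(\lambda)-\frac12\log t|\le\int_1^{\sqrt t}|\lambda|\,ds\le1$, while $|L_t(\lambda)-L_{\sqrt t}(\lambda)|\lesssim1$ by (14). So (16) holds at $\lambda=\pm t^{-1/2}$. Integrating $|\partial_\lambda L_t|\le2/|\lambda|$ from these points gives it everywhere. $\square$

Let $\rho(k)=\big||k|-\sqrt3\big|$. Then
$$|2-\langle k\rangle|=\frac{|k^2-3|}{2+\langle k\rangle}\simeq\rho(k),\qquad |\omega-\langle k\rangle|\gtrsim1+\rho(k)\quad(\omega=0,-2).$$

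### Scattering

By (7), $\langle k\rangle\tilde Y$ is bounded. For each $\omega\in\{0,\pm2\}$ and $1\le t\le t'$, Lemma 2 and (14) give
$$\|e^{-it'B}D_\omega(t')-e^{-itB}D_\omega(t)\|_{H^2}\lesssim\|\langle k\rangle\tilde Y\|_{L^\infty}\|\Lambda(t\rho)\|_{L^2_k}\lesssim t^{-1/2}.$$
Also, by (9),
$$\int_t^\infty\|e^{-isB}B^{-1}P_cF(s)\|_{H^2}\,ds\lesssim\varepsilon^2t^{-1/2}.$$
So after applying $e^{-itB}$, every term of (13) converges in $H^2$ with error $O(\varepsilon^2t^{-1/2})$. This proves **(c)**.

### Pointwise decay

For $\pm x\ge0$, formula (8) gives
$$D_\omega(t,x)=\frac1{\sqrt{2\pi}}\int e^{it\theta(k)}M(k)g(k)\,dk,$$
where
$$\theta=\langle k\rangle+\frac{|x|}tk,\qquad M=L_t(\omega-\langle k\rangle),\qquad g=m_\pm(x,k)\langle k\rangle^{-1}\mathcal F_\pm Y(k).$$
By (4) and (7), $\|\langle k\rangle^2g\|_{H^3}\lesssim1$ uniformly in $x$.

If $\omega=0$ or $-2$, then $M$ and $M'$ are uniformly bounded by (15). So Lemma 3(i) gives $\|D_\omega(t)\|_{L^\infty}\lesssim t^{-1/2}$. The first two terms of (13) are $O(\varepsilon t^{-1/2})$ in $L^\infty$ by (9) and (11). This proves **(b)**.

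Now let $\omega=2$, so that
$$|M|\lesssim\Lambda(\rho),\qquad |M'|\lesssim\min(t,1/\rho).$$
We may assume $0<\delta\le\frac12$. Choose $\chi\in C_c^\infty(-\delta/2,\delta/2)$ with $\chi(0)=1$, and define $g_0$ and $J$ by
$$g(k)=g_0(k)+\sum_{\kappa\in\{\sqrt3,-\sqrt3\}}g(\kappa)\chi(k-\kappa),\qquad J(\kappa)=\int e^{it\theta}M(k)\chi(k-\kappa)\,dk.$$

The function $h=\langle k\rangle^2g_0$ is bounded in $W^{1,\infty}$ and vanishes at $\pm\sqrt3$. Hence $|h|\lesssim_\delta\min(1,\rho)$, and
$$|Mh|+|(Mh)'|\lesssim_\delta\Lambda(\rho)+\min(1,1/\rho)\in L^2 .$$
By Lemma 3(i), $g_0$ contributes $O_\delta(t^{-1/2})$ to $D_2$.

If $|\theta'(\kappa)|\ge\delta$, then $|\theta'|\ge\delta/2$ on the support of $\chi(\cdot-\kappa)$, because $0<\theta''\le1$. One integration by parts then gives
$$|J(\kappa)|\lesssim_\delta\frac1t\int_0^1\big(\Lambda(y)+\min(t,1/y)\big)dy\lesssim t^{-1/2}. \tag{17}$$
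Since $\theta'(\sqrt3)=|x|/t+\frac{\sqrt3}2$, this always applies to $J(\sqrt3)$. Evaluating $g(-\sqrt3)$, we obtain
$$D_2(t,x)=\frac{m_\pm(x,-\sqrt3)\,\tilde Y(\mp\sqrt3)}{2\sqrt{2\pi}}\,J(-\sqrt3)+O_\delta(t^{-1/2})\qquad(\pm x\ge0). \tag{18}$$

Since $\theta'(-\sqrt3)=|x|/t-\frac{\sqrt3}2$, the bounds (17) and (18) prove **(d)**. In the non-resonant case the main term of (18) vanishes for every $x$. Together with (b), and with (a) for $t\le1$, this proves **(f)**.

### The exceptional rays

Let $|x|=\frac{\sqrt3}2t$ and $\delta=\frac12$. The critical point of $\theta$ is now $-\sqrt3$, and $\theta(-\sqrt3)=\frac12$. We claim that $M$ may be replaced by the constant $\frac12\log t$ in $J(-\sqrt3)$, with error $O(t^{-1/2})$. Put
$$N(k)=\big(M(k)-\tfrac12\log t\big)\chi(k+\sqrt3),\qquad E(y)=1+|\log y|.$$
On the support of $N$ we have $|\theta'|\simeq\rho\le1$. By (15) and (16),
$$|N|+\rho|N'|\lesssim E(\sqrt t\,\rho).$$
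Take absolute values on $\{\rho\le t^{-1/2}\}$, and integrate by parts once on $\{\rho\ge t^{-1/2}\}$. The boundary terms are $O(t^{-1/2})$, so
$$\Big|\int e^{it\theta}N\,dk\Big|\lesssim\int_0^{t^{-1/2}}E(\sqrt t\,y)\,dy+t^{-1/2}+\frac1t\int_{t^{-1/2}}^\infty\frac{E(\sqrt t\,y)}{y^2}\,dy\lesssim t^{-1/2}.$$
This proves the claim.

Lemma 3(ii), applied to the amplitude $\chi(k+\sqrt3)$, now gives
$$J(-\sqrt3)=\frac{\log t}2\sqrt{\frac{2\pi}t}\;2^{3/2}e^{i\pi/4}e^{it/2}+O(t^{-1/2}).$$
On the rays, $m_\pm=1+O(t^{-4})$ by (4). So (18) becomes
$$D_2\Big(t,\pm\frac{\sqrt3}2t\Big)=\frac{e^{i\pi/4}e^{it/2}}{\sqrt2}\,\tilde Y(\mp\sqrt3)\,\frac{\log t}{\sqrt t}+O(t^{-1/2}).$$
Multiplying by $c_0^2a_0^2/2$ gives **(e)**. Sharpness of (a) follows from this and (b). The theorem is proved. $\blacksquare$

**Remark on the amplitude.** The proof of Proposition 6 gives
$$a_0=2\pi\Big[(\varphi,v_0)+\frac1{2i}\int_0^\infty e^{-is}(\varphi,\alpha u(s)^2)\,ds\Big]=2\pi(\varphi,v_0)+O(\varepsilon^2),$$
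where the integral is improper. Hence $a_0\ne0$ whenever $|(\varphi,v_0)|\gg\varepsilon^2$.

We have kept the constant $c_0$ of the arXiv version of [1]. There, the coefficient corresponding to $c$ in (10) is printed as $e^{i\pi/4}c_0$. The correct value is $2\pi e^{i\pi/4}c_0$, as the case $V=0$ confirms. This accounts for the factor $2\pi$ in $a_0$. It does not affect the statement of [1, Theorem 1.1], which asserts only the existence of $a_0$.
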